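\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cluster structures on stabilizer loci}
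\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of a cluster variety that is fixed by a nontrivial cluster automorphism lies in no cluster chart. We show that the loci of such points have cluster charts of their own. For every braid variety and every subgroup of its full cluster automorphism group, a nonempty fixed locus is irreducible and is a locally acyclic cluster variety of really full rank. For an arbitrary Banff or sink-recurrent cluster variety of really full rank, it is an upper cluster variety. We also determine which subgroups have fixed points on an open Richardson variety, in terms of directed paths in the Bruhat graph. This gives a necessary and sufficient criterion for the action to be free, solving a problem of Castronovo, Gorsky, Simental and Speyer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

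\subsection{Points with symmetries}
Let $\A=\Spec A$ be a cluster variety, and let $\Aut(\A)$ be the group of automorphisms that rescale every cluster variable. The action of this group on each cluster torus is free. Hence the \emph{stabilizer locus} $\cS(\A)$, formed by the points with nontrivial stabilizer, lies in the \emph{deep locus} $\cD(\A)$, formed by the points outside all cluster tori. Castronovo, Gorsky, Simental and Speyer \cite{CGSS} proved that the two loci agree in several families, and applied this to mirror symmetry for Grassmannians. They left two problems about $\cS(\A)$ open.

First, they found that the irreducible components of $\cS(\A)$ are again cluster varieties when $\A$ is a double Bott--Samelson or positroid variety, and asked how general this is \cite[\S1.6]{CGSS}. Second, they asked when $\Aut(\A)$ acts freely, in particular for open Richardson varieties \cite[\S3.3, \S4.6]{CGSS}.

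In the cases treated in \cite{CGSS}, every cluster automorphism comes from a diagonal matrix acting on flags, and a fixed point is a configuration that splits as a direct sum. In general $\Aut(\A)$ is much larger than the diagonal torus. For Richardson varieties in the flag variety of $\C^n$ its rank can have order $n\log n$ \cite{ELPSW}. This paper deals with the whole group.

\subsection{Fixed loci are cluster varieties}
Throughout, cluster algebras are skew-symmetric and defined over $\C$, frozen variables are invertible, and braids have type $A$.

\begin{theorem}[Theorem \ref{thm:braid}]\label{thm:introbraid}
Let $X(\beta)$ be any braid variety and $H\subseteq\Aut(X(\beta))$ any subgroup. If the fixed locus $X(\beta)^H$ is nonempty, then it is smooth and irreducible, and it is a locally acyclic cluster variety of really full rank.
\end{theorem}

Most of this statement does not depend on flags. In Definition \ref{def:recurrent} we recall a class of \emph{recurrent} quivers, which contains the acyclic, Banff and sink-recurrent ones.

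\begin{theorem}[Theorem \ref{thm:recurrent}]\label{thm:introrec}
Let $\A$ be a cluster variety of really full rank with a recurrent quiver, and let $H\subseteq\Aut(\A)$. If $\A^H$ is nonempty, then it is smooth, irreducible and factorial, and it is an upper cluster variety of really full rank.
\end{theorem}

A torus action on a variety has finitely many stabilizers, and $\A^H\cap\A^{H'}=\A^{\langle H,H'\rangle}$. We therefore obtain the following.

\begin{corollary}
For a braid variety, all irreducible components of the stabilizer locus, and all their nonempty intersections, are locally acyclic cluster varieties. For $\A$ as in Theorem \ref{thm:introrec}, they are upper cluster varieties.
\end{corollary}

A rank hypothesis is necessary: in type $D_4$ without frozen variables, the components are affine lines \cite[\S6.2]{CGSS}.

\subsection{Free actions and Bruhat paths}
Let $u\le w$ in $S_n$. The \emph{Bruhat graph} of $[u,w]$ has an edge $x\to y$ whenever $u\le x<y\le w$ and $y=(i\ j)x$ for some $i<j$. The \emph{root} of this edge is $e_i-e_j$. A \emph{diamond} is a $4$-cycle of the underlying undirected graph. Let $L(u,w)$ be the abelian group generated by the edges, where the four edges of each diamond are required to satisfy all $\Z$-linear relations that hold among their roots.

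\begin{theorem}[Theorems \ref{thm:paths} and \ref{thm:lattice}]\label{thm:introrich}
The character lattice of the cluster automorphism group of the open Richardson variety $R(u,w)$ is $L(u,w)$. A subgroup has a fixed point if and only if it is annihilated by all edges of some directed path from $u$ to $w$. In particular, $\cS(R(u,w))=\emptyset$ if and only if the edges of every directed path from $u$ to $w$ generate $L(u,w)$.
\end{theorem}

\subsection{Seeds from open tori}
We do not construct seeds by restricting a given cluster, since many of its variables may vanish on the fixed locus. Instead we restrict the canonical $2$-form. We prove that the fixed locus is factorial, and that on such a variety every open torus determines a seed. For braid varieties, each Deodhar decomposition has one stratum that meets the fixed locus in an open torus. We show that all these tori are related by mutations, which gives enough seeds to prove local acyclicity.

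\subsection{Related work}
The fixed loci of subtori of the diagonal torus in braid varieties are described in \cite[\S6]{CGSS}. A sufficient condition for the diagonal torus to act freely on $R(u,w)$ is due to Galashin and Lam \cite{GL}. The extension of the larger action to the closed Richardson variety was proved in the toric case in \cite{GKS} and in general in \cite{BGS}, and we use it here. We also use the results of \cite{Pa,BGL} on diamond generating sets.

The idea of recovering exchange relations from a $2$-form goes back to \cite{GSV}, and their description by boundary divisors to \cite{GHK}. The use of Deodhar's decomposition \cite{Deo} to construct and compare seeds comes from \cite{GLSS,GLS}. The induction on sinks is the one used in \cite{Mu1,GLSS,CGGLSS}.

\subsection{What remains open}
Our results describe $\cS(\A)$. They describe $\cD(\A)$ only when the two loci agree. This is known in several cases \cite{CGSS,NS,Ty}, but it fails for some acyclic quivers \cite{NS}, and we prove no new case of it. We do not know whether the word ``upper'' can be removed from Theorem \ref{thm:introrec}, or whether that theorem holds for all locally acyclic cluster varieties of really full rank.

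\section{Cluster varieties}\label{sec:cluster}

\subsection{Seeds and cluster automorphisms}
A seed consists of mutable variables $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_{n+m}$ and an $(n+m)\times n$ exchange matrix $(b_{jk})$. By its \emph{quiver} $Q$ we always mean the mutable part. We write $N(s)$ for the set of neighbors of a vertex $s$ in $Q$. Put
\[
y_k=\prod_j x_j^{b_{jk}},\qquad 1\le k\le n.
\]
The mutated variable $x_k'$ is $(1+y_k)/x_k$ times a monomial in the other variables. The seed has \emph{really full rank} if $y_1,\dots,y_n$ are part of a basis of the lattice of Laurent monomials. This property is preserved by mutation and by freezing. \textbf{All seeds below have really full rank.}

Let $L$ and $L_k$ be the Laurent polynomial rings of the seed and of its mutation at $k$. By \cite[Proposition 1.8, Corollary 1.9]{BFZ}, the upper cluster algebra is
\begin{equation}\label{eq:upper}
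U=L\cap L_1\cap\dots\cap L_n.
\end{equation}
Localization commutes with finite intersections, so inverting some of the $x_k$ in $U$ gives the upper cluster algebra of the seed in which they are frozen. We write $\A=\Spec A$ and $\U=\Spec U$. The cluster automorphism group is the torus
\[
\Aut(\A)=\{t\in(\C^\times)^{n+m}\mid y_1(t)=\dots=y_n(t)=1\}.
\]
It acts on $\A$ and $\U$, and freezing only enlarges it. The basic example is the surface
\[
\bS=\{(z,z')\in\C^2\mid zz'\ne1\}.
\]
It has type $A_1$, its frozen variable is $zz'-1$, and $\Aut(\bS)=\C^\times$ acts with weights $(1,-1)$.

\subsection{Sinks and sources}
The following splitting is a form of the change of coefficients in \cite[\S5]{LS}.

\begin{lemma}\label{lem:split}
Let $s$ be a sink or a source of $Q$. Choose $f=y_s^{\pm1}$ so that mutable variables occur in $f$ with nonnegative exponents, and put $z=x_s$ and $z'=(1+f)/z\in A$. Then $(z,z')$ is the first projection of an isomorphism
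\[
\U\cap\{f\ne0\}\cong\bS\times\U',
\]
where $\U'$ is an upper cluster variety with quiver $Q\setminus(\{s\}\cup N(s))$. The group $\Aut(\A)$ acts on each factor by cluster automorphisms.
\end{lemma}

\begin{proof}
Freeze $N(s)$. Then $f$ is a frozen monomial, and no remaining $y_k$ involves $x_s$. By the rank assumption, there is a homomorphism $\sigma$ from the lattice of monomials in the $x_j$, $j\ne s$, to $\Z$ with $\sigma(f)=1$ and $\sigma(y_k)=0$ for all mutable $k\ne s$. Replace each such $x_k$ by $x_kf^{-\sigma(x_k)}$. Replace the frozen variables by $f$ and a basis of the frozen monomials in $\ker\sigma$. The rings in \eqref{eq:upper} do not change. The new seed is the disjoint union of the seed $(z,f)$ of $\bS$ and a seed whose variables form a basis of $\ker\sigma$.
\end{proof}

If $\A$ is locally acyclic, then $A=U$, and $\A$ is covered by cluster localizations whose quivers have no arrows \cite{Mu1,Mu2}. By Lemma \ref{lem:split}, these are $\Aut(\A)$-stable open sets of the form
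\begin{equation}\label{eq:chart}
\bS^r\times(\C^\times)^p,
\end{equation}
with the action preserving the factors. In particular $\A$ is smooth. Since $A$ is the ring of functions on the union of the cluster tori, the complement of that union has codimension at least $2$.

\begin{definition}\label{def:recurrent}
The \emph{recurrent} quivers form the smallest class with the following properties.
\begin{enumerate}
\item It contains all quivers without arrows, and is closed under mutation.
\item It contains $Q$ if there are a sink or source $s$ and a nonempty set $J\subseteq N(s)$ such that it contains $Q\setminus\{s\}$ and $Q\setminus J$.
\end{enumerate}
\end{definition}

By induction, the class is closed under adding an isolated vertex and under reversing all arrows of a connected component. Taking $J=N(s)$ shows that the sink-recurrent quivers of \cite{GLSS} are recurrent. Taking $|J|=1$ shows the same for Banff quivers, because the Banff property can be verified using only sinks and sources \cite{EJ}. In case (2), the relation $zz'-f=1$ shows that $x_s$ and $\prod_{j\in J}x_j$ generate the unit ideal of $A$. Induction and \cite[Lemma 3.4, Theorem 4.1]{Mu1} then show that cluster algebras with recurrent quivers are locally acyclic.

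\section{Open tori}\label{sec:tori}

An \emph{open torus} in a variety is a Zariski open subset isomorphic to $(\C^\times)^d$. This section shows that, in the varieties we study, open tori are rigid and determine seeds.

\subsection{Logarithmic forms}
A regular form on a smooth variety $X$ is \emph{logarithmic} if it has logarithmic poles on a normal crossing compactification. This does not depend on the compactification and is preserved by pullback. Logarithmic forms are closed and inject into $H^*(X,\C)$ \cite[\S3.2]{Del}, so a connected group acting on $X$ fixes them. On $(\C^\times)^a\times\C^b$ they are the pullbacks of the invariant forms on $(\C^\times)^a$.

Call a rational form \emph{integral} if it is a $\Z$-linear combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_p$, where the $f_i$ are rational functions. Such a form has at worst a logarithmic pole at the generic point of any divisor. Thus an integral form that is regular on $X$ is logarithmic. If $X$ is a torus, its constant coefficients are integers. To see this, restrict it to a compact torus $\{|u_i|=r_i\}$ that avoids the zeros and poles of the $f_i$, where each $\dlog f_i/2\pi\sqrt{-1}$ is an integral cohomology class.

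We write $\omega_T=\bigwedge_i\dlog u_i$ for the volume form of a torus $T$ with coordinates $u_i$. On a locally acyclic cluster variety, this form changes only by a sign under mutation. It therefore extends to a nowhere vanishing form.

\begin{lemma}\label{lem:rigid}
Let $X$ be a smooth irreducible variety with a nonzero regular integral form $\omega$ of top degree. A torus acting on $X$ preserves every open torus $T\subseteq X$ and acts on it by translations.
\end{lemma}

\begin{proof}
Choose an equivariant normal crossing compactification of $X$. The vector field $\xi$ of a one-parameter subgroup is tangent to the boundary. Hence the contraction $\iota_\xi\omega$ is logarithmic on $X$, and therefore on $T$. So both $\omega$ and $\iota_\xi\omega$ are invariant forms on $T$, and $\xi$ is an invariant vector field there. The coordinates of $T$ are thus semi-invariant rational functions, which proves the lemma.
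\end{proof}

\begin{corollary}\label{cor:product}
Let $\A,\A_1,\A_2$ be locally acyclic cluster varieties.
\begin{enumerate}
\item Every torus acting on $\A$ acts through $\Aut(\A)$. In particular, every isomorphism of varieties $\A_1\cong\A_2$ identifies $\Aut(\A_1)$ with $\Aut(\A_2)$.
\item An open subset of $\A$ isomorphic to $\A_1\times\A_2$ is stable under $\Aut(\A)$, which acts on it through $\Aut(\A_1)\times\Aut(\A_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The action on a cluster torus is by translations. A translation multiplies $y_k$ by a constant $c$, and $(1+cy_k)/x_k$ lies in $L_k$ only if $c=1$.

(2) The subset is affine and contains a product $T_1\times T_2$ of cluster tori. Its complement is therefore a union of irreducible components of $\A\setminus(T_1\times T_2)$, and the connected group $\Aut(\A)$ preserves each of these. It acts on $T_1\times T_2$ by translations, so it preserves $\cO(\A_i)=\cO(T_i)\cap\cO(\A_1\times\A_2)$. Now apply (1).
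\end{proof}

\subsection{The seed of an open torus}

\begin{definition}
A smooth irreducible affine variety $Z$ is \emph{admissible} if $\cO(Z)$ is factorial and, for some $a\ge0$, the variety $Z\times(\C^\times)^a$ has an integral symplectic form $\Omega$ whose coefficient matrix on some open torus is unimodular.
\end{definition}

If $T\subseteq Z$ is an open torus, then $Z\setminus T$ has pure codimension one. We call its components the \emph{boundary divisors} of $T$.

\begin{proposition}\label{prop:seed}
Let $Z$ be admissible and let $T\subseteq Z$ be an open torus with boundary divisors $D_1,\dots,D_r$. Then $T$ is the torus of a skew-symmetric seed of really full rank whose upper cluster algebra is $\cO(Z)$. The mutable variables are primes $u_k$ defining the $D_k$. Moreover,
\begin{equation}\label{eq:Vk}
V_k:=Z\setminus\bigcup_{j\ne k}D_j\ \cong\ \bS\times(\C^\times)^{\dim Z-2},
\end{equation}
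where the coordinates on $\bS$ are $u_k$ and $(1+y_k)/u_k$.
\end{proposition}

\begin{proof}
Let $\Omega$ be unimodular on the open torus $T_0$, put $T_1=T\times(\C^\times)^a$, and let $P\in\Z$ be the Pfaffian of $\Omega$ on $T_1$. Comparing top powers of $\Omega$ gives $\omega_{T_0}=\pm P\omega_{T_1}$. Thus the integral form $\omega_{T_1}$ is regular on $T_0$ with coefficient $\pm1/P$, and so $P=\pm1$. It also follows that $\omega_T$ extends to a nowhere vanishing form on $Z$.

Choose primes $u_1,\dots,u_r$ defining the $D_k$, and a basis $u_{r+1},\dots,u_d$ of $\cO(Z)^\times/\C^\times$. Since $\cO(Z)$ is factorial, $u_1,\dots,u_d$ are coordinates on $T$. Let $u_{d+1},\dots,u_{d+a}$ be coordinates on $(\C^\times)^a$. Write
\[
\Omega=\sum_{i<j}b_{ij}\dlog u_i\wedge\dlog u_j,\qquad b_{ji}=-b_{ij},\qquad y_k=\prod_ju_j^{b_{jk}}\quad(k\le r).
\]
The residue of $\Omega$ along $D_k\times(\C^\times)^a$ is the restriction of $\pm\dlog y_k$, and it vanishes because $\Omega$ is regular. So $y_k$ is constant on that divisor. In particular, it involves only $u_1,\dots,u_d$. Since $(b_{ij})$ is unimodular, $y_1,\dots,y_r$ are part of a basis of the monomial lattice of $T$. We may therefore rescale the $u_j$ by constants so that $y_k=-1$ on $D_k$ for all $k$. This defines a seed of really full rank.

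The function $v_k=(1+y_k)/u_k$ is regular on $V_k$, so we have a birational morphism
\[
\varphi\colon V_k\longrightarrow\Spec\C\bigl[u_k,\,v_k,\,u_j^{\pm1}\ (j\le d,\ j\ne k)\bigr]\cong\bS\times(\C^\times)^{d-2}.
\]
The form $\omega_T$ is nowhere vanishing on both sides, so $\varphi$ is \'etale and hence an open immersion. Its image contains $T$ and meets the irreducible divisor $\{u_k=0\}$. Thus the complement of the image has codimension at least $2$, and it is empty because $V_k$ is affine. This proves \eqref{eq:Vk} and gives $\cO(V_k)=L\cap L_k$. Finally, $T$ and the $V_k$ cover $Z$ up to codimension $2$, so $\cO(Z)=U$ by \eqref{eq:upper}.
\end{proof}

\begin{remark}\label{rem:intrinsic}
By \eqref{eq:Vk}, the only primitive monomials that are constant and nonzero on $D_k$ are the scalar multiples of $y_k^{\pm1}$. So the pair $(Z,T)$ determines the quiver, up to reversing connected components. We denote this quiver by $Q(Z,T)$. Passing to an affine open subset of $Z$ that contains $T$ deletes the vertices whose divisors are removed. Products correspond to disjoint unions of quivers.

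The mutated torus $\mu_k(T)=V_k\cap\{v_k\ne0\}$ also depends only on $T$ and $D_k$. These notions are compatible with iterated mutation of seeds. Indeed, in any seed of $U$, a factor of a mutable variable is a Laurent monomial, whose mutable exponents are nonnegative by \eqref{eq:upper}. The mutable variables of that seed are thus the primes of its boundary divisors, and its exchange relations give $y_k=-1$ on these divisors.
\end{remark}

\begin{lemma}\label{lem:adjacent}
Let $T,T'$ be open tori in an admissible variety $Z$. If at most one boundary divisor of $T$ meets $T'$, then $T'=T$ or $T'=\mu_k(T)$ for some $k$.
\end{lemma}

\begin{proof}
In a factorial affine variety of dimension $d$, the number of boundary divisors of an open torus is $d$ minus the rank of the group of units modulo constants. So $T'\subseteq T$ forces $T'=T$. Otherwise $T'\subseteq V_k$ for some $k$, and $T'$ has exactly one boundary divisor $D$ in $V_k$.

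Apply Proposition \ref{prop:seed} to $T'\subseteq V_k$. It gives a primitive unit $y$ of $V_k$ such that $\{1+y=0\}$ has two components, one of which is $D$. The coordinates $u_j$, $j\ne k$, define a flat map from $V_k$ to a torus. Its fibers are the curves $u_kv_k=1+y_k$, which are irreducible unless $y_k=-1$. The divisor $\{1+y=0\}$ is the preimage of an irreducible divisor of that torus, so it can be reducible only if it equals $\{1+y_k=0\}$. Hence $D$ is $\{u_k=0\}$ or $\{v_k=0\}$.
\end{proof}

\section{Fixed loci}\label{sec:fixed}

Replacing $H\subseteq\Aut(\A)$ by its closure does not change its fixed points, so we always take $H$ to be a diagonalizable algebraic group. If $\A$ is smooth, then $\A^H$ is smooth, and its tangent spaces are the $H$-invariant parts of those of $\A$.

\subsection{Restricting the symplectic form}
Call a smooth variety \emph{good} if it is empty, or irreducible with trivial divisor class group. Open subsets of good varieties are good.

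\begin{proposition}\label{prop:admissible}
Let $\A$ be locally acyclic and $H\subseteq\Aut(\A)$. If $Z=\A^H$ is good and nonempty, then $Z$ is admissible and contains an open torus.
\end{proposition}

\begin{proof}
By \cite[Proposition 5.11]{LS}, for suitable $a$ and $b$ the variety $\A\times(\C^\times)^a$ is isomorphic to $\A_{\mathrm{prin}}\times(\C^\times)^{2b}$, where $\A_{\mathrm{prin}}$ has the same quiver and principal coefficients. The exchange matrix of the latter product extends to a unimodular skew-symmetric matrix. The corresponding integral $2$-form $\Omega$ is regular on all cluster tori \cite{GSV}, hence everywhere. Its top power is a nonzero multiple of the cluster volume form, so $\Omega$ is symplectic. It is $H$-invariant by Lemma \ref{lem:rigid}. Therefore it restricts to a symplectic form on $Z\times(\C^\times)^a$.

Take a chart \eqref{eq:chart} that meets $Z$. Let $(z_i,z_i')$ be the coordinates on its $i$-th factor $\bS$, put $f_i=z_iz_i'-1$, and let $I$ be the set of $i$ for which $z_i$ is not $H$-invariant. In this chart $Z$ is given by $z_i=z_i'=0$ for $i\in I$. It contains the open torus $T$ on which $z_i\ne0$ for $i\notin I$.

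As in the proof of Proposition \ref{prop:seed}, $\Omega$ is unimodular on the torus where all $z_i$ are nonzero, and its residues vanish. Hence
\[
\Omega=\sum_{i\in I}\pm\dlog f_i\wedge\dlog z_i+\Omega',
\]
where $\Omega'$ has constant integer coefficients and does not involve $\dlog z_i$ for $i\in I$. The $i$-th summand equals $\pm\,dz_i'\wedge dz_i/f_i$ and restricts to zero on $Z$. So the restriction of $\Omega$ to $T\times(\C^\times)^a$ is obtained from $\Omega'$ by setting $\dlog f_i=0$ for $i\in I$. This is an integral form. Expanding the top power of $\Omega$ shows that its Pfaffian equals that of $\Omega$ up to sign.
\end{proof}

\subsection{Irreducibility and factoriality}

\begin{lemma}\label{lem:glue}
Let $H$ act on a smooth irreducible affine variety $X$. Let $z,z'\in\cO(X)$ and $f=zz'-1$. Suppose that $O_1=\{z\ne0\}$ and $O_2=\{f\ne0\}$ are $H$-stable. Suppose also that $(z,z')$ is the first projection of an equivariant isomorphism $O_2\cong\bS\times Y$, where $H$ acts on $\bS$ through $\Aut(\bS)$ and $Y$ may be empty. If $O_1^H$ and $O_2^H$ are good, then so is $X^H$.
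\end{lemma}

\begin{proof}
The sets $O_1$ and $O_2$ cover $X$, so we may assume that both have fixed points. The function $z$ is a weight vector on the dense set $O_2$, and it is nonzero at some fixed point. Hence it is invariant, and $O_2^H=\bS\times Y^H$. This variety is irreducible and meets $O_1^H$, so $X^H$ is irreducible. The divisor of $z$ on $X^H$ is the prime divisor $\C\times Y^H$. Removing a principal prime divisor does not change the class group, so the class group of $X^H$ equals that of $O_1^H$.
\end{proof}

\begin{theorem}\label{thm:recurrent}
Let $\A$ have a recurrent quiver and let $H\subseteq\Aut(\A)$. Then $\A^H$ is good. If it is nonempty, it is an upper cluster variety of really full rank.
\end{theorem}

\begin{proof}
We prove the first assertion by induction on the number of mutable vertices. If the quiver has no arrows, then $\A$ has the form \eqref{eq:chart}, and a nonempty fixed locus has the same form.

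Otherwise choose a seed, a vertex $s$ and a set $J$ as in Definition \ref{def:recurrent}(2), and take $z,z',f$ from Lemma \ref{lem:split}. The set $O_1$ is obtained by freezing $s$, so $O_1^H$ is good by induction. The set $O_2$ is open in the variety obtained by freezing $J$, so $O_2^H$ is good as well. Lemma \ref{lem:glue} shows that $\A^H$ is good.

The second assertion follows from Propositions \ref{prop:admissible} and \ref{prop:seed}.
\end{proof}

\section{Braid varieties}\label{sec:braid}

To pass from upper cluster varieties to cluster varieties, we must compare the tori produced by the two branches of the induction. For braid varieties this can be done using relative positions of flags.

\subsection{Flags and elementary isomorphisms}
Let $B\subset\mathrm{GL}_n$ be the group of upper triangular matrices. Let $B_i(z)$ be the identity matrix with the block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ inserted in rows and columns $i,i+1$. For a positive braid word $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ and $(z_1,\dots,z_\ell)\in\C^\ell$, put
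\[
F_k=B_{i_1}(z_1)\cdots B_{i_k}(z_k)B\in\mathrm{GL}_n/B,\qquad X(\beta)=\{(z_1,\dots,z_\ell)\mid F_\ell=w_0B\}.
\]
With this convention, $X(\beta)$ is empty unless the Demazure product of $\beta$ is $w_0$. Every braid variety is isomorphic to one of these \cite[Lemma 3.4]{CGGLSS}. When nonempty, $X(\beta)$ is a locally acyclic cluster variety of really full rank \cite{CGGLSS,GLSS}. For $a\le b$, let $\pos(a,b)\in S_n$ be the relative position of $F_a$ and $F_b$. It is constant if the letters between $F_a$ and $F_b$ form a reduced word.

We use four standard isomorphisms; see \cite[\S3]{CGGLSS}.
\begin{enumerate}
\item[(B1)] A braid move gives an isomorphism that changes only the flags strictly inside the affected subword.
\item[(B2)] There is a rotation $X(\sigma_i\gamma)\cong X(\gamma\sigma_{n-i})$ that preserves the coordinates belonging to $\gamma$. Indeed, both sides are identified with the set of such coordinates for which the final flag of $\gamma$ is in position $s_{n-i}$ to $w_0B$. The rotation preserves relative positions within $\gamma$.
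\item[(B3)] Let $\beta=\beta'\sigma_i\sigma_i\beta''$, and let $z$ be the coordinate of the second displayed letter. The flags on the two sides of $\sigma_i\sigma_i$ coincide exactly when $z=0$. We have
\[
\{z\ne0\}\cong\C^\times\times X(\beta'\sigma_i\beta''),\qquad\{z=0\}\cong\C\times X(\beta'\beta''),
\]
where the second projections forget the middle flag.
\item[(B4)] For $\beta=\sigma_i\sigma_i\gamma$, the condition $\pos(2,\ell)=w_0$ is equivalent to $z_1z_2\ne1$. On this open set, $F_2=gB$ for a unique lower unitriangular matrix $g$. Sending a point to $(z_1,z_2)$ and the flags $g^{-1}F_2,\dots,g^{-1}F_\ell$ identifies the open set with $\bS\times X(\gamma)$. On it, $\pos(1,\ell)=w_0$ if and only if $z_1\ne0$.
\end{enumerate}

By Corollary \ref{cor:product}, (B1) and (B2) identify the cluster automorphism groups, and $\Aut(X(\beta))$ acts factorwise on the open sets in (B3) and (B4). We use the same letter for a subgroup $H$ and for its images in the groups of the factors. Any nonreduced word can be brought to the form $\sigma_i\sigma_i\gamma$ by braid moves and rotations.

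\begin{lemma}\label{lem:braidgood}
For every $H\subseteq\Aut(X(\beta))$, the fixed locus $X(\beta)^H$ is good.
\end{lemma}

\begin{proof}
Induct on $\ell$. For a reduced word, $X(\beta)$ is empty or a point. For $\beta=\sigma_i\sigma_i\gamma$, apply Lemma \ref{lem:glue} with $z=z_2$ and $z'=z_1$, using (B3) and (B4).
\end{proof}

\subsection{Deodhar tori of a fixed locus}
A \emph{chain} $\bc$ is a sequence of integer intervals
\[
[a_0,b_0]\subset[a_1,b_1]\subset\dots\subset[a_\ell,b_\ell]=[0,\ell],\qquad b_k-a_k=k.
\]
The \emph{$\bc$-strata} are the nonempty fibers of the map $(\pos(a_k,b_k))_{k}\colon X(\beta)\to S_n^{\ell+1}$. They are locally closed. Their invariance under $\Aut(X(\beta))$ needs a proof, since this group need not act on the flag variety.

\begin{lemma}\label{lem:strata}
Every $\bc$-stratum $S$ is stable under $\Aut(X(\beta))$. For every subgroup $H$, the locus $S^H$ is empty or isomorphic to $(\C^\times)^p\times\C^q$ for some $p,q$.
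\end{lemma}

\begin{proof}
Induct on $\ell$, the reduced case being trivial. Let $[a,b]$ be the first interval of $\bc$ whose subword is not reduced. Assume that the preceding interval is $[a,b-1]$; the other case is symmetric. Let $\sigma_i$ be the $b$-th letter. The subword on $[a,b-1]$ is a reduced word for some $v$ with $vs_i<v$. Braid moves within this subword do not change the strata, so we may assume that it ends in $\sigma_i$.

We are now in the situation of (B3), with $\pos(a,b)=v$ if $z\ne0$ and $\pos(a,b)=vs_i$ if $z=0$. All later intervals contain $[a,b]$. Hence $S$ is the preimage of a stratum $S'$ of $X(\beta'\sigma_i\beta'')$ or of $X(\beta'\beta'')$, for a suitable chain. In the first case $S=\C^\times\times S'$ with a factorwise action, and we are done by induction.

In the second case, let $\pi\colon\{z=0\}\to X(\beta'\beta'')$ be the projection, and let $\omega$ be the cluster volume form of its target. The connected group $\Aut(X(\beta))$ preserves $\{z=0\}$ and fixes the logarithmic form $\pi^*\omega$. The kernel of this form is tangent to the fibers of $\pi$. So the action descends to $X(\beta'\beta'')$, where it is by cluster automorphisms by Corollary \ref{cor:product}. Thus $S=\pi^{-1}(S')$ is stable.

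By induction $S'^H$ is connected, so $H$ acts on the fibers over it by affine maps with a constant linear part $\chi$. If $\chi$ is trivial, then the diagonalizable group $H$ acts trivially on these fibers, and $S^H\cong\C\times S'^H$. Otherwise $S^H$ is a section over $S'^H$.
\end{proof}

Suppose that $Z=X(\beta)^H$ is nonempty. It is admissible and contains an open torus, by Lemma \ref{lem:braidgood} and Proposition \ref{prop:admissible}. For each chain $\bc$, exactly one $\bc$-stratum meets $Z$ in a dense open subset, which we call $Z_\bc$. This subset carries a nonzero logarithmic volume form, so $q=0$ in Lemma \ref{lem:strata}. Thus $Z_\bc$ is an open torus. We call it a \emph{Deodhar torus} of $Z$.

\begin{proposition}\label{prop:deodhar}
Any two Deodhar tori of $Z$ are related by mutations. Their mutation class is preserved by braid moves and rotations.
\end{proposition}

\begin{proof}
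Any two chains are connected by steps that change one interval. So let $\bc$ and $\bc'$ differ only in their $k$-th interval. If $k=0$, they have the same strata. Otherwise, let $W\subseteq Z$ be the open set on which the positions for all the common intervals take their generic values on $Z$. It contains $Z_\bc$ and $Z_{\bc'}$.

Once $\pos(a_{k-1},b_{k-1})$ is fixed, $\pos(a_k,b_k)$ takes at most two values. Hence $W\setminus Z_\bc$ is empty or is the fixed locus of a single $\bc$-stratum, which is irreducible by Lemma \ref{lem:strata}. It follows that at most one boundary divisor of $Z_\bc$ meets $W$. By Lemma \ref{lem:adjacent}, $Z_{\bc'}$ equals $Z_\bc$ or is a mutation of it.

For a braid move, take a chain that contains the interval occupied by the move. For a rotation, take a chain that contains the interval occupied by $\gamma$. By (B1) and (B2), its Deodhar torus is carried to a Deodhar torus.
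\end{proof}

\subsection{Local acyclicity}

\begin{theorem}\label{thm:braid}
Let $Z=X(\beta)^H$ be nonempty. The quiver of any Deodhar torus of $Z$ is recurrent. Consequently $Z$ is a smooth, irreducible, locally acyclic cluster variety of really full rank.
\end{theorem}

\begin{proof}
We induct on $\ell$, the reduced case being trivial. By Proposition \ref{prop:deodhar}, we may assume that $\beta=\sigma_i\sigma_i\gamma$, and it suffices to treat one torus in the mutation class. Put $f=z_1z_2-1$ and
\[
O_1=\{z_2\ne0\}\cong\C^\times\times X(\sigma_i\gamma),\qquad O_2=\{f\ne0\}\cong\bS\times X(\gamma).
\]

\emph{Case 1. $Z$ misses $O_2$.} Then $Z=\C^\times\times X(\sigma_i\gamma)^H$. For a chain containing $[0,2]$, the Deodhar torus of $Z$ is the product of $\C^\times$ and a Deodhar torus of the second factor. The claim follows by induction.

\emph{Case 2. $Z$ misses $O_1$.} Then $Z=\{(0,0)\}\times X(\gamma)^H$. A chain containing $[2,\ell]$ gives a Deodhar torus of $X(\gamma)^H$, and again we use induction.

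\emph{Case 3. $Z$ meets both sets.} As in Lemma \ref{lem:glue}, we have $Z\cap O_2=\bS\times X(\gamma)^H$. Take a chain $\bc$ containing $[2,\ell]$, and let $T_\gamma$ be the Deodhar torus of $X(\gamma)^H$ given by the part of $\bc$ inside $[2,\ell]$. By (B4),
\[
Z_\bc=(\bS\cap\{z_1\ne0\})\times T_\gamma,\qquad\text{and so}\qquad T:=(\bS\cap\{z_2\ne0\})\times T_\gamma
\]
is a mutation of $Z_\bc$. Let $Q=Q(Z,T)$, and let $s$ be its vertex for the divisor $\{z_2=0\}$. By Remark \ref{rem:intrinsic}, $y_s=f^{\pm1}$. Since $f$ is regular on $Z$, the vertex $s$ is a sink or a source, and $N(s)$ consists of the divisors on which $f$ vanishes.

The torus $T$ is the subset of $Z\cap O_1$ on which the positions for the intervals of $\bc$ inside $[2,\ell]$ are generic. By (B3), it is therefore the product of $\C^\times$ and a Deodhar torus of $X(\sigma_i\gamma)^H$. Thus
\[
Q\setminus\{s\}=Q(Z\cap O_1,T)
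\]
is recurrent by induction. Likewise,
\[
Q\setminus N(s)=Q(Z\cap O_2,T)=\{s\}\sqcup Q(X(\gamma)^H,T_\gamma)
\]
is recurrent. If $N(s)$ is empty, this last quiver is $Q$. Otherwise Definition \ref{def:recurrent}(2) applies with $J=N(s)$.

Finally, a recurrent seed is locally acyclic, so its cluster algebra equals its upper cluster algebra. The latter is $\cO(Z)$ by Proposition \ref{prop:seed}.
\end{proof}

\begin{example}
Let $\beta=\sigma_1^3\sigma_2^2\sigma_1^2$. Its permutation is $s_1$, and $s_1w_0$ is a $3$-cycle, so the diagonal torus of $\mathrm{PGL}_3$ acts freely \cite[\S6.3]{CGSS}. Deleting $\sigma_2^2$ or the final $\sigma_1^2$ lowers the Demazure product. Hence (B3) gives
\[
X(\beta)\cong(\C^\times)^2\times X(\sigma_1^3\sigma_2\sigma_1)\cong(\C^\times)^2\times\bS.
\]
The stabilizer locus is $(\C^\times)^2\times\{(0,0)\}$, and no diagonal matrix detects it.
\end{example}

\section{Richardson varieties}\label{sec:richardson}

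\subsection{Weights of Bruhat edges}
Write $C_x=BxB/B$ and $C_x^-=B_-xB/B$. For $x\le y$, put $R(x,y)=C_x^-\cap C_y$. Fix $u\le w$. Then $R(u,w)$ is isomorphic to a braid variety, and its closure $\overline R(u,w)$ is the union of the $R(x,y)$ with $u\le x\le y\le w$. Let $\bT=\Aut(R(u,w))$. In this section $T$ denotes the diagonal torus of $\mathrm{PGL}_n$, which acts through $\bT$ by Corollary \ref{cor:product}.

By \cite[Theorem 6.2]{BGS}, the action of $\bT$ extends to $\overline R(u,w)$. Since $\bT$ is connected and commutes with $T$, it preserves each of the finitely many $T$-fixed points and $T$-stable curves. These are indexed by the vertices and edges of the Bruhat graph. For an edge $e\colon x\to y$, let $\chi_e$ be the character by which $\bT$ acts on the tangent line at $y$ of the corresponding curve. Its restriction to $T$ is the root of $e$.

Choose a regular cocharacter $\rho$ of $T$ such that
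\[
R(x,y)=\Bigl\{p\ \Big|\ \lim_{t\to0}\rho(t)p=x,\ \lim_{t\to\infty}\rho(t)p=y\Bigr\}.
\]
This description shows that $\bT$ preserves every $R(x,y)\subseteq\overline R(u,w)$.

\subsection{Fixed points and directed paths}
The next proof uses Drinfeld's interpolation between a variety and the product of its attracting and repelling loci \cite{Dr}, in a case where it is explicit.

\begin{lemma}\label{lem:concatenate}
Let $H\subseteq\bT$ and $u\le x\le y\le z\le w$. If $R(x,y)^H$ and $R(y,z)^H$ are nonempty, then so is $R(x,z)^H$, and
\[
\dim R(x,z)^H\ge\dim R(x,y)^H+\dim R(y,z)^H.
\]
\end{lemma}

\begin{proof}
Let $X=\overline R(x,z)\cap yB_-B/B$. It consists of the points of $\overline R(x,z)$ whose $T$-orbit closure contains $y$, so it is $\bT$-stable. Put $X_+=X\cap C_y^-$ and $X_-=X\cap C_y$. By the product decomposition of \cite{KWY}, there is a $T$-equivariant isomorphism $X\cong X_+\times X_-$. It identifies $X_+$ with $X_+\times\{y\}$ and $X_-$ with $\{y\}\times X_-$, and it carries $R(x,z)\cap X$ onto $R(y,z)\times R(x,y)$. We do not need it to be $\bT$-equivariant.

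As $t\to0$, the element $\rho(t)$ contracts $X_+$ to $y$, and $\rho(t)^{-1}$ contracts $X_-$ to $y$. We obtain a closed embedding
\[
\C\times X_+\times X_-\longrightarrow\C\times X\times X,\qquad(t,a,b)\longmapsto\bigl(t,\ (\rho(t)a,b),\ (a,\rho(t)^{-1}b)\bigr).
\]
Its image $\Gamma$ is the closure of $\{(t,p,\rho(t)p)\mid t\ne0,\ p\in X\}$. So $\Gamma$ is stable under the diagonal action of $\bT$ on $X\times X$. On the fiber $t=0$, this action is the product action on $X_+\times X_-$.

Take $a\in R(y,z)^H$ and $b\in R(x,y)^H$. Then $(0,a,b)$ is an $H$-fixed smooth point of $\Gamma$, and the invariant function $t$ has nonzero differential there. Hence $\Gamma^H\to\C$ is smooth at this point, of relative dimension $\dim R(y,z)^H+\dim R(x,y)^H$. The nearby fibers meet the open set $\C\times R(y,z)\times R(x,y)$, and they give fixed points of $R(x,z)$ in a family of that dimension.
\end{proof}

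\begin{theorem}\label{thm:paths}
A subgroup $H\subseteq\bT$ has a fixed point in $R(u,w)$ if and only if there is a directed path from $u$ to $w$ in the Bruhat graph with $\chi_e|_H=1$ for each of its edges $e$.
\end{theorem}

\begin{proof}
Let $p\in R(u,w)^H$. Then $H$ fixes the projective toric variety $\overline{Tp}$ pointwise. On its moment polytope, the linear function given by $\rho$ is nonconstant on every edge, and its two extreme vertices are $u$ and $w$. Take a monotone edge path between them. It gives a directed path in the Bruhat graph whose curves lie in $\overline{Tp}$, and so are fixed by $H$.

Conversely, if $e\colon x\to y$ and $\chi_e|_H=1$, then the interior of the curve of $e$ lies in $R(x,y)^H$. Apply Lemma \ref{lem:concatenate} repeatedly along the path.
\end{proof}

\subsection{The character lattice}
Let $d$ be the rank of $\bT$, that is, the number of frozen variables of $R(u,w)$. We use the following result of Patimo \cite{Pa}, which is extended and related to frozen variables in \cite{BGL}. There is a set of $d$ edges from which every covering edge of $[u,w]$ is obtained by repeatedly completing two adjacent edges of a diamond to the whole diamond.

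\begin{theorem}\label{thm:lattice}
The assignment $e\mapsto\chi_e$ defines an isomorphism from $L(u,w)$ to the character lattice of $\bT$.
\end{theorem}

\begin{proof}
\emph{The relations hold.} The vertices of a diamond lie in a coset of a reflection subgroup isomorphic to $S_2\times S_2$ or $S_3$. We claim that they lie in an interval of this coset whose endpoints $a,b$ belong to $[u,w]$. In the first case the diamond is the whole coset. In the second case, label the coset by patterns in $S_3$. If the diamond has no largest element, then it contains $231$ and $312$. The rank function $(p,q)\mapsto\#\{i\le p\mid x(i)\le q\}$ of the element with pattern $321$ is the minimum of the rank functions of these two, so that element is at most $w$. The argument for the smallest element is symmetric.

The coset is the set of $T$-fixed points of a copy of $\mathbb P^1\times\mathbb P^1$ or of the flag variety of $\C^3$. This copy is a connected component of the fixed locus of a subtorus of $T$. Its intersection with $R(a,b)$ is therefore $\bT$-stable. The closure of that intersection contains the four curves of the diamond, and it is either a surface or the whole flag variety of $\C^3$. In both cases $\bT$ acts on it through a torus of rank at most $2$, which must be the image of $T$. So the four characters $\chi_e$ satisfy the same linear relations as the four roots.

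\emph{The map is surjective.} Let $H$ be the common kernel of the $\chi_e$ along a maximal chain of $[u,w]$. By Lemma \ref{lem:concatenate}, $\dim R(u,w)^H\ge\ell(w)-\ell(u)=\dim R(u,w)$. Hence $H$ is trivial, and these characters generate the character lattice.

\emph{The map is injective.} The roots of two adjacent edges of a diamond form a basis of the corresponding root lattice of rank $2$. So in $L(u,w)$ these edges generate the other two, and all covering edges lie in a subgroup with $d$ generators. An edge that is not a cover joins the bottom and top of an $S_3$-coset contained in $[u,w]$. It thus lies in a diamond whose other three edges have smaller length difference. By induction on this difference, $L(u,w)$ is generated by $d$ elements. A surjection from such a group onto $\Z^d$ is an isomorphism.
\end{proof}

A set of characters has trivial common kernel exactly when it generates the character lattice. Theorem \ref{thm:introrich} therefore follows from Theorems \ref{thm:paths} and \ref{thm:lattice}. Applying Theorem \ref{thm:paths} to subgroups of $T$ also turns the sufficient condition of \cite{GL}, that $u^{-1}w$ be an $n$-cycle, into an exact one.

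\begin{corollary}
The diagonal torus $T$ acts freely on $R(u,w)$ if and only if the transpositions along every directed path from $u$ to $w$ generate $S_n$.
\end{corollary}

\begin{proof}
A set of roots generates the root lattice if and only if the corresponding transpositions generate $S_n$.
\end{proof}

\begin{example}
For $[e,w_0]\subset S_3$, the group $L(e,w_0)$ is the root lattice. The path formed by the single edge $e\to w_0$ generates a sublattice of rank one, so a one-dimensional subgroup has fixed points. For $[1324,4231]\subset S_4$, the Bruhat graph is a four-dimensional cube and $\bT$ has rank $4$. Every directed path from bottom to top is a maximal chain, so the action is free.
\end{example}

\end{document}
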